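\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mfR}{\mathfrak{R}}
\newcommand{\mfW}{\mathfrak{W}}

\title{A Short Proof of the Sharp Decay Rates\\ for Spherically-Symmetric Plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Pankavich's sharp two-sided bounds on the field, the charge density, and the support of spherically-symmetric solutions of the classical and relativistic Vlasov-Poisson systems. Both systems are treated at once. A convexity inequality for one characteristic gives the decay of the field, and a comparison of two characteristics that meet gives the decay of the density. Neither step differentiates the flow or the distribution function, and no small data theory is used. We also give short proofs of the two companion theorems, on limiting momenta and on the spatial average of the distribution.
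\end{abstract}

\section{Introduction}

Consider a collisionless plasma made of identical charges, with distribution $f(t,x,v)\ge0$ in position $x\in\R^3$ and momentum $v\in\R^3$. Under spherical symmetry it evolves according to
\begin{equation}\label{VP}
\left\{\begin{aligned}
&\partial_tf+\hat v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad f(0)=f_0,\\
&\rho(t,x)=\int f(t,x,v)\,dv,\qquad m(t,r)=\int_{|y|\le r}\rho(t,y)\,dy,\qquad E(t,x)=m(t,|x|)\frac{x}{|x|^3},
\end{aligned}\right.
\end{equation}
where
\[
\hat v=\frac{v}{\gamma(v)},\qquad \gamma(v)=\sqrt{1+\kappa|v|^2}.
\]
The choice $\kappa=0$ gives the Vlasov-Poisson system, and $\kappa=1$ gives the relativistic Vlasov-Poisson system. Everything below holds for both. We always assume that $f_0\in C^1_c(\R^6)$ is nonnegative, nontrivial, and invariant under simultaneous rotations of $x$ and $v$.

We take only the following standard facts from the literature \cite{GS,Horst,Pfaf,Rein}. System \eqref{VP} has a unique global $C^1$ solution. It is spherically-symmetric, and its support is bounded on bounded time intervals. It is constant along the characteristics
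\begin{equation}\label{char}
\dot X=\hat V,\qquad \dot V=E(t,X),
\end{equation}
whose flow preserves Lebesgue measure. The mass and the energy
\[
\mcM=\iint f\,dv\,dx>0,\qquad \mcE=\iint k(|v|)f\,dv\,dx+\frac1{8\pi}\int|E|^2\,dx
\]
are conserved, where $k(s)=s^2/2$ if $\kappa=0$ and $k(s)=\sqrt{1+s^2}$ if $\kappa=1$.

For small data the large time behavior is well understood, beginning with Bardos and Degond \cite{BD}; see also \cite{IPWW}, and \cite{Breton} for a symmetric relativistic plasma with a point charge. For large symmetric data, Horst \cite{Horst} proved $\|E(t)\|_\infty\le Ct^{-2}$ and bounded $\|\rho(t)\|_\infty$ by $t^{-3}$ times a power of $\ln t$. Pankavich \cite{P1} obtained the sharp rates. For $\kappa=0$ he removes the logarithm by quoting a theorem of Schaeffer \cite{Sch}, which improves any rate $t^{-a}$, $a>2$, for $\|\rho(t)\|_\infty$ to $t^{-3}$. For $\kappa=1$ he adapts the method of \cite{BD}, with a bootstrap for the linearized flow and a lower bound on its Jacobian. The later treatment \cite{P2} of the classical system also relies on Schaeffer's theorem. Our aim is a proof that needs none of these tools.

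To state the results, put
\[
r=|x|,\qquad w=\frac{x\cdot v}{|x|},\qquad \ell=|x\times v|^2,
\]
with the convention $w=|v|$ at $x=0$. Let $S(t)=\{(x,v):f(t,x,v)>0\}$, which is the image of $S(0)$ under the flow, and let
\[
\mfR(t)=\sup_{S(t)}r,\qquad \mfW(t)=\sup_{S(t)}|w|.
\]
The main theorem of \cite{P1} is the following.

\begin{theorem}\label{T1}
For $p\in(\frac32,\infty]$ and $q\in[1,\infty]$ there are $C_1,C_2>0$ such that, for all $t\ge0$,
\begin{gather*}
C_1(1+t)^{-2+\frac3p}\le\|E(t)\|_p\le C_2(1+t)^{-2+\frac3p},\\
C_1(1+t)^{-3+\frac3q}\le\|\rho(t)\|_q\le C_2(1+t)^{-3+\frac3q},\\
C_1\le\mfW(t)\le C_2,\qquad C_1(1+t)\le\mfR(t)\le C_2(1+t).
\end{gather*}
\end{theorem}

We also prove its two companions from \cite{P1}. Write $R(t)$ and $W(t)$ for the values of $r$ and $w$ along the characteristic that starts from $(x,v)$ at time $0$, and set $u(w)=w/\sqrt{1+\kappa w^2}$.

\begin{theorem}\label{T2}
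The limit $W_\infty(x,v)=\lim_{t\to\infty}W(t)$ exists and is nonnegative and continuous. For every bounded $\mcU\subset\R^6$ there is $C>0$ such that, for $(x,v)\in\mcU$ and $t\ge0$,
\[
W_\infty\le C,\qquad |W(t)-W_\infty|\le \frac{C}{1+t},\qquad |R(t)-r-u(W_\infty)t|\le C\ln(1+t).
\]
\end{theorem}

By symmetry $f$ may be regarded as a function of $(t,r,w,\ell)$, and then $dv\,dx$ becomes $4\pi^2\,d\ell\,dw\,dr$. Let $\Omega=W_\infty(S(0))\times\ell(S(0))$. The last result uses the hypothesis
\begin{equation}\label{A}\tag{A}
\inf_{S(0)}\ell>0.
\end{equation}

\begin{theorem}\label{T3}
Assume \eqref{A}. There is $F_\infty\in C^1_c(\R\times[0,\infty))$, vanishing outside $\Omega$, such that $F(t,w,\ell)=\int_0^\infty f(t,r,w,\ell)\,dr$ satisfies $\|F(t)-F_\infty\|_\infty\le C(1+t)^{-1}$. Moreover, for every $\phi\in L^1_{\rm loc}(0,\infty)$,
\begin{gather*}
4\pi^2\iint F_\infty\,d\ell\,dw=\mcM,\qquad 4\pi^2\iint k(w)F_\infty\,d\ell\,dw=\mcE,\\
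\iint\phi(\ell)F_\infty\,d\ell\,dw=\iiint\phi(\ell)f_0\,d\ell\,dw\,dr.
\end{gather*}
\end{theorem}

\begin{remark}
Theorem \ref{T1} is stated exactly as in \cite{P1}. The companions differ from the 2020 arXiv version of that paper in three details. There $\mcU$ is a compact set of triples $(r,w,\ell)$. One must also require $\ell r^{-2}$ to be bounded, because $W_\infty\ge\sqrt\ell/r$ (see Section \ref{sec:mom}), and this is what our formulation does. The field energy here has the coefficient $1/8\pi$ that corresponds to $\nabla\cdot E=4\pi\rho$. Finally, the rate in Theorem \ref{T3} has no logarithmic loss.
\end{remark}

The idea behind Theorem \ref{T1} is as follows. The quantity $Y=X-t\hat V$, which is constant for free motion, grows at most logarithmically along a characteristic. If two characteristics meet at time $t$, their velocities then differ by $|Y_1-Y_2|/t$. Bounding $Y_1$ and $Y_2$ separately gives Horst's estimate. But that estimate shows that the two particles have felt almost the same force. The logarithms therefore cancel in $Y_1-Y_2$, and the sharp decay of $\rho$ follows. Conservation of mass then supplies the lower bounds.

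Several ingredients are due to others. Lemmas \ref{Lconv} and \ref{Lfield} are estimates from \cite{Horst,P1}. We keep their convexity idea and their count of particles with small angular momentum, but avoid the division into cases. The first step of Lemma \ref{Lrho} also comes from those papers. Controlling the diameter of the momentum support by comparing two characteristics is familiar from small data theory for the Vlasov-Maxwell system \cite{GSt,WY}. The logarithmic bound on momentum derivatives in a moving frame, used only for Theorem \ref{T3}, appears in \cite{IPWW,P1}. The main simplification is the second step of Lemma \ref{Lrho}, which replaces both Schaeffer's theorem and the Jacobian argument.

Sections \ref{sec:conv}--\ref{sec:rho} contain all the estimates needed for Theorem \ref{T1}, and Section \ref{sec:T1} assembles them. Sections \ref{sec:mom} and \ref{sec:avg} prove Theorems \ref{T2} and \ref{T3}; they can be skipped by a reader interested only in Theorem \ref{T1}. Positive constants $c,C$ may depend on $f_0,p,q,\mcU$, but not on time or on the characteristic. We abbreviate $L(t)=1+\ln(1+t)$ and note that $L(t)/t$ is decreasing.

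\section{A Convexity Estimate on Characteristics}\label{sec:conv}

The force is central and repulsive:
\begin{equation}\label{lambda}
E=\lambda x,\qquad 0\le\lambda=\frac{m(t,r)}{r^3}\le\frac{4\pi}3\|\rho(t)\|_\infty .
\end{equation}
In particular, $X\times V$ is constant along \eqref{char}. The derivative of $v\mapsto\hat v$ is the symmetric matrix
\[
A(v)=\gamma^{-1}(I-\kappa\,\hat v\otimes\hat v),\qquad \gamma^{-3}I\le A(v)\le I.
\]
Hence, for $v_1,v_2$ in a fixed ball,
\begin{equation}\label{bilip}
c|v_1-v_2|\le|\hat v_1-\hat v_2|\le|v_1-v_2|,\qquad |A(v_1)-A(v_2)|\le C|v_1-v_2|.
\end{equation}

\begin{lemma}\label{Lconv}
The characteristic starting from $(x,v)$ satisfies $|x|\,|X(t)|\ge t\,|x\times\hat v|$ for all $t\ge0$.
\end{lemma}

\begin{proof}
By \eqref{char} and \eqref{lambda},
\[
\frac12\frac{d^2}{ds^2}|X|^2=|\hat V|^2+\lambda\,X\cdot A(V)X\ge|\hat V|^2,
\qquad
\frac d{ds}|V|^2=\lambda\,\gamma(V)\frac d{ds}|X|^2 .
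\]
Let $s_0$ minimize the convex function $|X|^2$ on $[0,t]$. This function is nonincreasing on $[0,s_0]$ and nondecreasing on $[s_0,t]$. By the second identity the same holds for $|V|$, so $s_0$ also minimizes $|V|$ and $|\hat V|$ on $[0,t]$. Put $a=|X(s_0)|$ and $b=|\hat V(s_0)|$. In the Taylor expansion of $|X|^2$ about $s_0$ the linear term is nonnegative on $[0,t]$, so
\begin{equation}\label{taylor}
|X(s)|^2\ge a^2+b^2(s-s_0)^2,\qquad 0\le s\le t.
\end{equation}
The Cauchy-Schwarz inequality now gives
\[
|x|\,|X(t)|\ge\sqrt{a^2+b^2s_0^2}\,\sqrt{b^2(t-s_0)^2+a^2}\ge abt.
\]
Finally, $ab\ge|X(s_0)\times V(s_0)|/\gamma(V(s_0))\ge|x\times v|/\gamma(v)$.
\end{proof}

\section{Field Estimates}

\begin{lemma}\label{Lfield}
For all $t\ge0$ and $x\in\R^3$ we have $|E(t,x)|\le C(1+t+|x|)^{-2}$.
\end{lemma}

\begin{proof}
Let $t,r>0$. Since the flow preserves measure,
\[
m(t,r)=\iint_{\{|X(t)|\le r\}}f_0(x,v)\,dv\,dx .
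\]
Suppose that $(x,v)\in S(0)$, $x\ne0$, and $|X(t)|\le r$. By Lemma \ref{Lconv}, the component of $v$ orthogonal to $x$ has length $|x\times v|/|x|\le Cr/t$. For each $x$, then, $v$ is confined to a cylinder of radius $Cr/t$ and bounded height. Therefore $m(t,r)\le Cr^2/t^2$, that is, $|E|\le Ct^{-2}$. Also $|E|\le\mcM|x|^{-2}$, and $E$ is bounded for $t\le1$. These three bounds give the claim.
\end{proof}

Along a characteristic define $Y(t)=X(t)-t\hat V(t)$, so that
\begin{equation}\label{Ydot}
\dot Y(t)=-t\,A(V(t))\,E(t,X(t)).
\end{equation}
Integrating \eqref{char} and \eqref{Ydot} with Lemma \ref{Lfield}, we obtain
\begin{equation}\label{bounds}
|V(t)|\le C,\qquad |X(t)|\le C(1+t),\qquad |Y(t)|\le CL(t),
\end{equation}
uniformly for characteristics that start in a bounded set.

\section{Estimates on the Charge Density}\label{sec:rho}

\begin{lemma}\label{Lrho}
If $(x,v_1),(x,v_2)\in S(t)$, then $|v_1-v_2|\le C(1+t)^{-1}$. Consequently,
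\[
\|\rho(t)\|_\infty\le C(1+t)^{-3}.
\]
\end{lemma}

\begin{proof}
By \eqref{bounds} we may assume $t\ge1$. Let $(X_i,V_i)$ be the characteristic that passes through $(x,v_i)$ at time $t$. Both start in $S(0)$, so \eqref{bounds} applies to them. Since $X_1(t)=X_2(t)$, \eqref{bilip} gives
\begin{equation}\label{meet}
t\,|v_1-v_2|\le Ct\,|\hat v_1-\hat v_2|=C\,|Y_1(t)-Y_2(t)|.
\end{equation}

\emph{Step 1.} By \eqref{bounds} and \eqref{meet}, $|v_1-v_2|\le CL(t)/t$. Thus $f(t,x,\cdot)$, which is bounded by $\|f_0\|_\infty$, vanishes outside a ball of radius $CL(t)/t$. This holds for every $x$ and every $t\ge1$. Differentiating \eqref{lambda} gives $\nabla_xE=\lambda I+(4\pi\rho-3\lambda)\,x\otimes x/r^2$, and so
\begin{equation}\label{DE}
\|\nabla_xE(s)\|_\infty\le C\|\rho(s)\|_\infty\le CL(s)^3s^{-3},\qquad s\ge1.
\end{equation}

\emph{Step 2.} For $1\le s\le t$, Step 1, Lemma \ref{Lfield}, and \eqref{bounds} show that
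\begin{align*}
|V_1(s)-V_2(s)|&\le|v_1-v_2|+2\int_s^t\|E(\tau)\|_\infty\,d\tau\le CL(s)/s,\\
|X_1(s)-X_2(s)|&\le s\,|V_1(s)-V_2(s)|+|Y_1(s)|+|Y_2(s)|\le CL(s).
\end{align*}
Subtract the two equations \eqref{Ydot} and use \eqref{bilip} and \eqref{DE}. At time $s$ this yields
\[
|\dot Y_1-\dot Y_2|\le Cs\,|V_1-V_2|\,\|E(s)\|_\infty+s\,|X_1-X_2|\,\|\nabla_xE(s)\|_\infty\le CL(s)^4s^{-2}.
\]
The right side is integrable on $[1,\infty)$, and $|Y_i(1)|\le C$. Hence $|Y_1(t)-Y_2(t)|\le C$, and \eqref{meet} gives $|v_1-v_2|\le C/t$. So $f(t,x,\cdot)$ vanishes outside a ball of radius $C/t$, which proves the bound on $\rho$.
\end{proof}

\section{Momentum Limits}\label{sec:mom}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{Lfield}, $V(t)$ converges to a limit $V_\infty$ with $|V(t)-V_\infty|\le C(1+t)^{-1}$, uniformly in $(x,v)$. Therefore $W_\infty:=|V_\infty|$ is continuous, nonnegative, and bounded on $\mcU$. The estimate on $W$ will follow from
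\[
0\le|V(t)|-W(t)\le C/t,\qquad t\ge1.
\]
This is trivial if $X(t)=0$, so let $X(t)\neq0$. If $W(t)\ge0$, Lemma \ref{Lconv} gives
\[
|V(t)|-W(t)\le\sqrt{|V(t)|^2-W(t)^2}=\frac{|x\times v|}{|X(t)|}\le\frac{\gamma(v)|x|}{t}.
\]
If $W(t)<0$, then $s_0=t$ in \eqref{taylor}. Taking $s=0$ there gives $t|\hat V(t)|\le|x|$, so $|V(t)|-W(t)\le2|V(t)|\le C/t$.

Next, integrating $|\hat V(s)-\hat V_\infty|\le C(1+s)^{-1}$ gives $|X(t)-x-t\hat V_\infty|\le C\ln(1+t)$. As $|\hat V_\infty|=u(W_\infty)$, we find
\[
|R(t)-r-u(W_\infty)t|\le2r+C\ln(1+t),
\]
which suffices for $t\ge1$. For $t\le1$ the left side is at most $Ct\le C\ln(1+t)$.
\end{proof}

In the notation of Lemma \ref{Lconv}, $|V(t)|\ge|V(s_0)|\ge\sqrt\ell/|X(s_0)|\ge\sqrt\ell/r$ when $\ell>0$. This gives the bound $W_\infty\ge\sqrt\ell/r$ mentioned in the introduction.

\section{The Limit of the Spatial Average}\label{sec:avg}

Throughout this section we assume \eqref{A} and take $t\ge1$. By Lemma \ref{Lconv} and \eqref{bounds},
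\begin{equation}\label{supp}
ct\le r\le Ct,\qquad |w|\le C,\qquad c\le\ell\le C\qquad\text{on }S(t).
\end{equation}
We extend $f(t,r,w,\ell)$ by zero to $r\le0$ and $\ell\le0$. In these variables \eqref{char} reads
\[
\dot r=\frac w\gamma,\qquad \dot w=\frac{\ell}{r^3\gamma}+\frac{m(t,r)}{r^2},\qquad \dot\ell=0,\qquad\text{with }\gamma=\sqrt{1+\kappa(w^2+\ell r^{-2})}.
\]
Introduce
\[
\xi=\frac rt,\qquad \eta=\xi-u(w),\qquad z=(\eta,w,\ell),\qquad g(t,z)=f(t,r,w,\ell),\qquad \mu(t,\xi)=m(t,t\xi).
\]
The characteristic equations become
\begin{equation}\label{zode}
\dot z=-\frac1t(\eta,0,0)+B(t,z),
\end{equation}
where $B=(B_1,B_2,0)$ and
\[
B_1=\frac1t\Big(\frac w\gamma-u(w)\Big)-u'(w)B_2,\qquad B_2=\frac{\ell}{t^3\xi^3\gamma}+\frac{\mu(t,\xi)}{t^2\xi^2}.
\]
By \eqref{supp}, the supports of all the $g(t)$ lie in one compact subset $K$ of $\{\xi>0,\ \ell>0\}$. We multiply $B$ by a fixed smooth cutoff that equals $1$ near $K$ and has compact support in $\{\xi>0,\ \ell>0\}$. Then \eqref{zode} defines a flow on $\R^3$, and $g$ is still constant along it.

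On the support of the cutoff, $w/\gamma-u(w)$ is $O(t^{-2})$ together with its $z$-derivatives. Therefore
\begin{equation}\label{Bmu}
\|B(t)\|_{C^j}\le Ct^{-2}\big(1+\|\mu(t)\|_{C^j}\big),\qquad j=1,2.
\end{equation}
Also, since $|r-tw/\gamma|\le|x-t\hat v|$, the bound on $Y$ in \eqref{bounds} gives
\begin{equation}\label{eta}
|\eta|\le CL(t)/t\qquad\text{on the support of }g(t).
\end{equation}

\begin{lemma}\label{LB}
We have $\|B(t)\|_{C^1}\le Ct^{-2}$ and $\|B(t)\|_{C^2}\le Ct^{-2}L(t)^2$.
\end{lemma}

\begin{proof}
We have $0\le\mu\le\mcM$ and
\begin{equation}\label{dmu}
\partial_\xi\mu=4\pi\xi^2t^3\rho(t,t\xi)=4\pi^2t\iint g(t,\xi-u(w),w,\ell)\,dw\,d\ell .
\end{equation}
This is bounded, by Lemma \ref{Lrho} and \eqref{supp}, so \eqref{Bmu} gives the first estimate.

Because $g$ is $C^1$ and constant along the flow, $P=\nabla_zg(t,z(t))$ solves the adjoint of the linearized equation,
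\[
\dot P=t^{-1}(P_1,0,0)-(D_zB)^TP.
\]
Gronwall's inequality gives $|P|\le Ct$. It follows that $|\dot P_2|\le C/t$, and so $|\partial_wg|\le CL(t)$.

Now differentiate \eqref{dmu}. The $w$-derivative of the composition $(g/u')(t,\xi-u(w),w,\ell)$ is $-\partial_\eta g+\partial_w(g/u')$, and its integral in $w$ is zero. Hence
\[
\partial_\xi^2\mu=4\pi^2t\iint\big[\partial_w(g/u')\big](t,\xi-u(w),w,\ell)\,dw\,d\ell .
\]
Since $u'\ge c$ on bounded sets, the integrand is $O(L(t))$, and by \eqref{supp} and \eqref{eta} it is supported in a set of measure $O(L(t)/t)$. Thus $|\partial_\xi^2\mu|\le CL(t)^2$, and \eqref{Bmu} gives the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $Z_t$ be the flow of \eqref{zode} from a time $T\ge1$ to the time $t\ge T$. With $\Lambda(t,s)=\operatorname{diag}(s/t,1,1)$,
\[
Z_t(z)=\Lambda(t,T)z+\int_T^t\Lambda(t,s)B(s,Z_s(z))\,ds.
\]
Here $|\Lambda|\le1$, and $\|B(s)\|_{C^2}$ is integrable by Lemma \ref{LB}. Differentiating once, then twice, and applying Gronwall's inequality each time, we get $|DZ_t|+|D^2Z_t|\le C$ with $C$ independent of $T$. The second component of $Z_t$ is
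\[
\omega_t(z)=w+\int_T^tB_2(s,Z_s(z))\,ds.
\]
By Lemma \ref{LB} this integral converges in $C^2(\R^3)$ as $t\to\infty$, and
\[
\|\omega_t-\omega_\infty\|_{C^1}\le C/t,\qquad \|\omega_t-w\|_{C^1}\le C/T.
\]
Fix $T$ so large that $\partial_w\omega_t\ge\frac12$ for all $t\in[T,\infty]$. Then $\Psi_t(z)=(\eta,\omega_t(z),\ell)$ is a $C^2$ diffeomorphism of $\R^3$ with Jacobian $\partial_w\omega_t$, and $|\Psi_t^{-1}-\Psi_\infty^{-1}|\le C/t$.

The measure $f\,d\ell\,dw\,dr=t\,g\,dz$ is transported by the flow. So for continuous $\psi$,
\[
\iint\psi\,F(t)\,d\ell\,dw=T\int\psi(\omega_t(z),\ell)\,g(T,z)\,dz.
\]
Changing variables by $\Psi_t$, we conclude that
\begin{equation}\label{Frep}
F(t,w,\ell)=T\int_\R\Big(\frac{g(T,\cdot)}{\partial_w\omega_t}\Big)\big(\Psi_t^{-1}(\eta,w,\ell)\big)\,d\eta .
\end{equation}
Define $F_\infty$ by the right side with $t=\infty$. That integrand lies in $C^1_c(\R^3)$, so $F_\infty\in C^1_c$. The integrands in \eqref{Frep} have a common compact support and converge uniformly at the rate $C/t$. Hence $\|F(t)-F_\infty\|_\infty\le C/t$ for $t\ge T$, and $F$ is bounded for $0\le t\le T$. If $F_\infty(w,\ell)\ne0$, then $w=\omega_\infty(z)$ for some $z$ with third component $\ell$ and $g(T,z)>0$. This $z$ lies on a characteristic from $S(0)$ with $W_\infty=w$, so $(w,\ell)\in\Omega$.

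By \eqref{supp}, the $F(t)$ are supported in one compact subset of $\R\times(0,\infty)$. Therefore $\iint\psi F(t)\to\iint\psi F_\infty$ for every $\psi$ that is locally integrable on $\R\times(0,\infty)$. The choices $\psi=1$ and $\psi=\phi(\ell)$ give two of the identities, since $\ell$ is constant along characteristics. Finally, $|v|^2=w^2+O(t^{-2})$ on $S(t)$, and $\|E(t)\|_2\to0$ by Lemma \ref{Lfield}. Thus $4\pi^2\iint k(w)F(t)\to\mcE$, and $\psi=k(w)$ gives the energy identity.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec:T1}

We use only Lemma \ref{Lfield}, the bounds \eqref{bounds}, and Lemma \ref{Lrho}.

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{bounds}, $\mfW(t)\le C$ and $\mfR(t)\le C_0(1+t)$ for some $C_0$.

\emph{The field.} The upper bound follows by taking the $L^p$ norm in Lemma \ref{Lfield}. For $|x|\ge C_0(1+t)$ we have $|E(t,x)|=\mcM|x|^{-2}$, and the $L^p$ norm over this region is $c(1+t)^{-2+3/p}$. This is the lower bound.

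\emph{The density and $\mfR$.} The function $\rho(t)$ vanishes outside the ball of radius $\mfR(t)$. H\"older's inequality and Lemma \ref{Lrho} give
\[
c\,\mcM\,\mfR(t)^{-3+\frac3q}\le\|\rho(t)\|_q\le C(1+t)^{-3}\,\mfR(t)^{\frac3q}.
\]
With $\mfR(t)\le C_0(1+t)$, this yields both bounds on $\|\rho(t)\|_q$. Comparing the two outer terms yields $\mfR(t)\ge c(1+t)$.

\emph{The lower bound on $\mfW$.} For $(x,v)\in S(t)$ with $x\ne0$,
\[
t|w|\ge t\,\hat v\cdot\frac{x}{|x|}\ge|x|-|x-t\hat v|\ge|x|-CL(t).
\]
Hence $t\,\mfW(t)\ge c(1+t)-CL(t)$, and $\mfW(t)\ge c/2$ for all $t$ beyond some time $T_0$. For $t\le T_0$, the set $S(t)$ lies in $\{|x|\le C,\ |v|\le C,\ |w|\le\mfW(t)\}$, which has measure at most $C\,\mfW(t)$. So $\mcM\le C\|f_0\|_\infty\mfW(t)$, and $\mfW$ is bounded below on $[0,T_0]$ as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} C.~Bardos and P.~Degond, \emph{Global existence for the Vlasov-Poisson equation in 3 space variables with small initial data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 2 (1985), 101--118.

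\bibitem{Breton} E.~Breton, \emph{The Vlasov-Maxwell point charge system: study of the spherically symmetric case}, arXiv:2609.00973 (2026).

\bibitem{GS} R.~Glassey and J.~Schaeffer, \emph{On symmetric solutions of the relativistic Vlasov-Poisson system}, Comm. Math. Phys. 101 (1985), 459--473.

\bibitem{GSt} R.~Glassey and W.~Strauss, \emph{Absence of shocks in an initially dilute collisionless plasma}, Comm. Math. Phys. 113 (1987), 191--208.

\bibitem{Horst} E.~Horst, \emph{Symmetric plasmas and their decay}, Comm. Math. Phys. 126 (1990), 613--633.

\bibitem{IPWW} A.~Ionescu, B.~Pausader, X.~Wang, and K.~Widmayer, \emph{On the asymptotic behavior of solutions to the Vlasov-Poisson system}, Int. Math. Res. Not. 2022, no.~12, 8865--8889.

\bibitem{P1} S.~Pankavich, \emph{Exact large time behavior of spherically symmetric plasmas}, SIAM J. Math. Anal. 53 (2021); arXiv:2006.11447.

\bibitem{P2} S.~Pankavich, \emph{Asymptotic dynamics of dispersive, collisionless plasmas}, Comm. Math. Phys. 391 (2022); arXiv:2106.06912.

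\bibitem{Pfaf} K.~Pfaffelmoser, \emph{Global classical solutions of the Vlasov-Poisson system in three dimensions for general initial data}, J. Differential Equations 95 (1992), 281--303.

\bibitem{Rein} G.~Rein, \emph{Collisionless kinetic equations from astrophysics: the Vlasov-Poisson system}, in Handbook of Differential Equations: Evolutionary Equations, Vol.~III, Elsevier, 2007, 383--476.

\bibitem{Sch} J.~Schaeffer, \emph{An improved small data theorem for the Vlasov-Poisson system}, Commun. Math. Sci. 19 (2021). The result is described here as it is quoted in \cite{P1,P2}.

\bibitem{WY} D.~Wei and S.~Yang, \emph{On the 3D relativistic Vlasov-Maxwell system with large Maxwell field}, Comm. Math. Phys. 383 (2021); arXiv:2005.06130.

\end{thebibliography}

\end{document}
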